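\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{C}^\lambda}
\newcommand{\SLa}{\mathcal{S}^\lambda}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\CosL}{\mathrm{Cos}^\lambda}
\newcommand{\SinL}{\mathrm{Sin}^\lambda}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oN}{\overline{N}}
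\newcommand{\LB}{\Lambda^+(\cB)}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[The $K$-spectrum of the $\CosL$ and $\SinL$ Transforms]{The $K$-spectrum of the $\CosL$ and $\SinL$ Transforms from a Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Olafsson and Pasquale identified the $\CosL$ and $\SinL$-transforms on the real, complex and quaternionic Grassmann manifolds with standard intertwining operators for $\SL(n+1,\K)$ and computed their eigenvalues. We give an elementary proof of these results. The intertwining relation, applied to the constant function and continued to complex matrices of square zero, becomes a generating function for highest weight vectors of the $K$-types. The eigenvalues are read off from its Taylor coefficients, and the only integrals to be evaluated are Gaussian. The meromorphic extension and the inversion formula follow from the eigenvalues.
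\end{abstract}
\maketitle

\section*{Introduction}
\noindent
The $\CosL$-transform belongs both to integral geometry and to representation theory. On the sphere $\mathrm{S}^n$, with its invariant probability measure, it is the operator
\[\CL f(\omega)=\int_{\mathrm{S}^n}|(x,\omega)|^{\lambda-\rho}f(x)\,dx\, ,\qquad \rho=\frac{n+1}{2}\, .\]
Its eigenvalues are usually obtained from the Funk--Hecke formula. Here is another way to find them. Put $c_P(\lambda)=\CL 1$. If $A$ is a positive definite matrix of determinant one, a change of variables gives
\[\int_{\mathrm{S}^n}|(x,\omega)|^{\lambda-\rho}(Ax,x)^{-(\rho+\lambda)/2}\,dx=c_P(\lambda)\,(A^{-1}\omega,\omega)^{-(\rho-\lambda)/2}\, .\]
By analyticity we may take $A=\rI-s\zeta\zeta^t$, where $s$ is small and $\zeta\in\C^{n+1}$ satisfies $\zeta^t\zeta=0$. Then $A^{-1}=\rI+s\zeta\zeta^t$, so $\CL$ maps $(1-s(\zeta^tx)^2)^{-(\rho+\lambda)/2}$ to $c_P(\lambda)(1+s(\zeta^tx)^2)^{-(\rho-\lambda)/2}$. By the binomial theorem, the spherical harmonic $(\zeta^tx)^{2m}$ is an eigenfunction with eigenvalue
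\[(-1)^{m}\,c_P(\lambda)\,\frac{\left(\frac12(\rho-\lambda)\right)_m}{\left(\frac12(\rho+\lambda)\right)_m}\, .\]

The purpose of this article is to carry out the same computation on the Grassmann manifolds $\Gr_p(\K)$, for $\K=\R$, $\C$ and $\mathbb{H}$ simultaneously. The vector $\zeta$ is replaced by an isotropic $p$-frame, $s$ by a Hermitian matrix and $m$ by a partition.

The results themselves are due to \'Olafsson and Pasquale \cite{OP}. Their proof, surveyed in \cite{OPR}, takes the meromorphic continuation and the generic irreducibility of the principal series from Vogan and Wallach \cite{VW}. It obtains a recursion between neighboring $K$-types from the spectrum generating operator of \cite{BOO} and a tensor product decomposition, and it finds the initial value from Selberg's integral. Zhang \cite{Zhang} had computed the eigenvalues by means of Bernstein--Sato identities for the Cherednik operators of type $BC$. For $\K=\R$, Fourier analysis on matrix space gives the eigenvalues for the highest weights $(k,\ldots,k)$, see \cite{OR}, as well as the continuation and the inversion formula, see \cite{Rubin}. The spectrum of the closely related Capelli operators was found in \cite{SZ} with the help of the Harish-Chandra homomorphism. None of these tools is used below. From representation theory we need only Schur's Lemma and the classical list of $K$-types, which is already required to state the result.

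The ingredients of our proof are known separately. The intertwining property goes back, for $\K=\R$, to \cite{AB,Alesker}. Highest weight vectors made of minors and isotropic vectors appear in \cite{Strichartz,TonThat}, and Grinberg \cite{Grinberg} used explicit highest weight vectors to diagonalize the Radon transform. The Gaussian moments in Section \ref{se-Gauss} are a form of Gindikin's gamma integral \cite{Gindikin}, computed by Bartlett's decomposition \cite{Bartlett}. Lemma \ref{le-binomial} is one component of the binomial expansion of Faraut and Kor\'anyi \cite{FK90,FK}. We prove all of these in the form needed. The step that we have not found in the literature is the generating function (\ref{eq-generating}) and its use to compute the spectrum.

Section \ref{se-notation} fixes the notation. In Section \ref{se-intertwining} we identify $\CL$ with the standard intertwining operator, and Section \ref{se-Gauss} contains the Gaussian computations. The $K$-spectrum is determined in Theorem \ref{th-spectrum}, and the analytic properties of $\CL$ are deduced from it in Corollary \ref{co-mero}. The $\SinL$-transform is treated in Section \ref{se-Sin}.

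\section{The Grassmann Manifolds and their $K$-types}\label{se-notation}
\noindent
Let $\K=\R$, $\C$ or $\mathbb{H}$ and $d=\dim_\R\K$. Let $1\le p\le q$ with $p+q=n+1$, and put $\rho=d(n+1)/2$. Scalars act on $\K^r$ from the right.

We identify $\K^r$ with $\R^{dr}$, so that every matrix over $\K$ is also a real matrix. Its conjugate transpose is then its real transpose $X^t$, and \emph{$\det$ and $\Tr$ always refer to the real matrix}. If $V$ is a real space of such matrices, then $V_\C=V+iV$ is a space of complex matrices, to which $\det$, $\Tr$ and $X\mapsto X^t$ apply as usual. The scalar $i$ commutes with everything and is not to be confused with an element of $\K$. For $X\in\rM(r\times p,\K)$ set
\[|X|=\det(X^tX)^{1/(2d)}\, .\]
Then $|Xa|=|X|\,|a|$ and $|a^t|=|a|$ for $a\in\rM(p\times p,\K)$.

Let $G=\SL(n+1,\K)$, $\theta(g)=(g^t)^{-1}$ and $K=G^\theta=\SU(n+1,\K)$. Let $\cB=\Gr_p(\K)$ be the manifold of $p$-dimensional subspaces of $\K^{n+1}$, with its $K$-invariant probability measure. A \emph{frame} of $c\in\cB$ is a matrix $v\in\rM((n+1)\times p,\K)$ with $v^tv=\rI$ whose columns span $c$. The orthogonal projection onto $c$ is $vv^t$. Throughout, $u$ denotes a frame of $b$ and $v$ a frame of $c$. The base point $b_o$ has the frame $v_o=(e_1,\ldots,e_p)$, and its stabilizer in $G$ is a maximal parabolic subgroup $P=MAN$.

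By definition, $|\Cos(b,c)|^d$ is the factor by which the orthogonal projection from $b$ to $c$ multiplies volumes. Thus $|\Cos(b,c)|=|u^tv|$, and the $\CosL$-transform is
\begin{equation}\label{eq-defCos}
\CL f(b)=\int_\cB|u^tv|^{\lambda-\rho}f(c)\,dc\, ,\qquad \Re\lambda\ge\rho\, .
\end{equation}
It is a convolution with a bounded kernel. In particular it commutes with $K$ and acts on $L^2(\cB)$ and on $C^\infty(\cB)$.

For $y\in\R^p$ define $Q(y)\in\fk$ by $Q(y)e_j=y_je_{q+j}$ and $Q(y)e_{q+j}=-y_je_j$ for $1\le j\le p$, and by $Q(y)e_j=0$ for $p<j\le q$. These matrices form a Cartan subspace $\fb$ for the symmetric space $\cB$. Put $\epsilon_j(Q(y))=iy_j$, identify $\mu=\sum\mu_j\epsilon_j$ with $(\mu_1,\ldots,\mu_p)$, and order the weights and the roots of $\fb$ lexicographically. By the Cartan--Helgason theorem (\cite[Ch.~V, \S4]{GGA}; see \cite[Prop.~2.1]{Zhang} for the list), the left regular representation $\ell$ of $K$ decomposes into inequivalent irreducible subspaces,
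\begin{equation}\label{eq-Ktypes}
L^2(\cB)=\bigoplus_{\mu\in\LB}L^2_\mu(\cB)\, ,
\end{equation}
where $L^2_\mu(\cB)$ has highest weight $\mu$. The set $\LB$ consists of the $\mu=2m$ with $m\in\Z^p$ and $m_1\ge\cdots\ge m_p\ge0$. We call such an $m$ a \emph{partition}. There is one exception: if $\K=\R$ and $p=q$, then $m_p$ may also be replaced by $-m_p$. We write $|m|=\sum m_j$ and $|\mu|=2|m|$.

The vectors of $L^2_\mu(\cB)$ that are annihilated by all positive root vectors have weight $\mu$. Projecting onto the summands in (\ref{eq-Ktypes}), we see that a smooth function of weight $\mu$ which is annihilated by all positive root vectors lies in $L^2_\mu(\cB)$.

Finally, for $z\in\C^p$, $\nu\in\C$ and $m\in\Z^p$ let
\[\Gamma_{p,d}(z)=\prod_{j=1}^p\Gamma\Big(z_j-\frac d2(j-1)\Big)\, ,\qquad (\nu)_m=\frac{\Gamma_{p,d}(\nu+m)}{\Gamma_{p,d}(\nu)}\, ,\]
where a scalar argument $\nu$ stands for $(\nu,\ldots,\nu)$. If $m$ is a partition, then $(\nu)_m$ is a polynomial in $\nu$.

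\section{The $\CosL$-Transform as an Intertwining Operator}\label{se-intertwining}
\noindent
We parametrize the characters of $P$ by $\chi_\lambda(x)=|xv_o|^\lambda$, which is the normalization of \cite{OP}. If $a(g)$ is the $A$-component of $g\in G=KMAN$, then $a(g)^\lambda=|gv_o|^\lambda$. The generalized principal series representation induced from $\chi_\lambda$ is therefore
\[\pi_\lambda(g)f(c)=|g^{-1}v|^{-\lambda-\rho}f(g^{-1}c)\, .\]
The group $\oN=\theta(N)$ consists of the matrices $\bar n(Y)=\left(\begin{smallmatrix}\rI_p&0\\ Y&\rI_q\end{smallmatrix}\right)$, and $Y\mapsto\bar n(Y)b_o$ is a chart of $\cB$ whose image has full measure. The standard intertwining operator is
\[J(\lambda)f(kb_o)=\int_{\oN}a(\bar n)^{-\lambda-\rho}f(k\bar nb_o)\,d\bar n\, ,\qquad k\in K\, ,\]
where the Haar measure is normalized by $\int a(\bar n)^{-2\rho}\,d\bar n=1$.

\begin{lemma}\label{le-Jacobian}
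The Jacobian of $g\in G$ at $c\in\cB$ is $|gv|^{-2\rho}$.
\end{lemma}
\begin{proof}
Multiplying $g$ on both sides by elements of $K$, we may assume that $c=b_o$ and $g=\left(\begin{smallmatrix}a&x\\0&e\end{smallmatrix}\right)$. In the chart, $g$ acts by $Y\mapsto eY(a+xY)^{-1}$. The derivative at $0$ is $Y\mapsto eYa^{-1}$. Its determinant has absolute value $|\det e|^p|\det a|^{-q}=|\det a|^{-(n+1)}=|gv_o|^{-2\rho}$.
\end{proof}

\begin{theorem}\label{th-intertwining}
Let $\Re\lambda\ge\rho$. Then $\CL=J(\lambda)$, and for all $g\in G$
\begin{equation}\label{eq-intertwining}
\CL\circ\pi_\lambda(g)=\pi_{-\lambda}(\theta(g))\circ\CL\, .
\end{equation}
\end{theorem}
\begin{proof}
As $\oN$ acts on the chart by translations, Lemma \ref{le-Jacobian} shows that $dc=a(\bar n)^{-2\rho}d\bar n$ for $c=\bar nb_o$. Moreover $|\Cos(b_o,\bar nb_o)|=|v_o^t\bar nv_o|/|\bar nv_o|=a(\bar n)^{-1}$. Inserting this into $\CL f(kb_o)=\int_\cB|\Cos(b_o,c)|^{\lambda-\rho}f(kc)\,dc$ gives $\CL=J(\lambda)$.

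Next, replace $c$ by $gc$ in the integral defining $\CL(\pi_\lambda(g)f)(b)$. A frame of $gc$ has the form $gva$ with $|a|=|gv|^{-1}$. Hence
\begin{align*}
\CL(\pi_\lambda(g)f)(b)&=\int_\cB\left(\frac{|u^tgv|}{|gv|}\right)^{\lambda-\rho}|gv|^{\lambda+\rho}f(c)\,|gv|^{-2\rho}\,dc\\
&=\int_\cB|(g^tu)^tv|^{\lambda-\rho}f(c)\,dc=|g^tu|^{\lambda-\rho}\,\CL f(g^tb)\, .
\end{align*}
Since $g^t=\theta(g)^{-1}$, this is (\ref{eq-intertwining}).
\end{proof}

\section{Gaussian Matrices and Principal Minors}\label{se-Gauss}
\noindent
Let $\Herm_p$ be the space of Hermitian $p\times p$ matrices over $\K$, with inner product $\langle S,Z\rangle=\Tr(SZ)/d$. Let $\Delta_j(Z)$ be the determinant over $\K$ of the upper left $j\times j$ corner of $Z\in\Herm_p$. For $\K=\mathbb{H}$ this is Moore's determinant, that is, the Jordan algebra determinant of \cite{FK}. In all cases $\Delta_j$ is a polynomial, homogeneous of degree $j$, and for positive definite $Z$ it is the positive $d$-th root of the real determinant of that corner. For a partition $m$ put
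\[\Delta_m=\Delta_1^{m_1-m_2}\Delta_2^{m_2-m_3}\cdots\Delta_p^{m_p}\, .\]
This polynomial is homogeneous of degree $|m|$, and we extend it to $(\Herm_p)_\C$. If $\tau\in\rM(p\times p,\K)$ is upper triangular with positive diagonal entries, then taking corners gives
\begin{equation}\label{eq-triangular}
\Delta_m(\tau^tZ\tau)=\tau_{11}^{2m_1}\cdots\tau_{pp}^{2m_p}\,\Delta_m(Z)\, .
\end{equation}

A \emph{Gaussian matrix} is a random $X\in\rM(r\times p,\K)$ with density proportional to $\exp(-\sum|X_{jk}|^2)$. We write $\E$ for the expectation.

\begin{lemma}\label{le-moments}
Let $X$ be an $r\times p$ Gaussian matrix with $r\ge p$. If $m$ is a partition and $\Re s\ge0$, then
\[\E\,\Delta_m(X^tX)=(dr/2)_m\qquad\text{and}\qquad \E\,|X|^s=\frac{\Gamma_{p,d}((dr+s)/2)}{\Gamma_{p,d}(dr/2)}\, .\]
\end{lemma}
\begin{proof}
By the Gram--Schmidt process, $X^tX=\tau^t\tau$, where $\tau$ is upper triangular and $\tau_{jj}$ is the distance from the $j$-th column of $X$ to the span of the preceding ones. Given those columns, $\tau_{jj}$ is the length of a Gaussian vector in real dimension $d(r-j+1)$. So the $\tau_{jj}^2$ are independent gamma variables with parameters $d(r-j+1)/2$, and
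\[\E\prod_{j=1}^p\tau_{jj}^{2z_j}=\frac{\Gamma_{p,d}(dr/2+z)}{\Gamma_{p,d}(dr/2)}\, ,\qquad\Re z_j\ge0\, .\]
Take $z=m$ and $z=s/2$.
\end{proof}

\begin{lemma}\label{le-cP}
For $\Re\lambda\ge\rho$ the function $\CL1$ is the constant
\begin{equation}\label{eq-cP}
c_P(\lambda)=\frac{\Gamma_{p,d}(\rho)}{\Gamma_{p,d}(dp/2)}\,\frac{\Gamma_{p,d}\left(\frac12(\lambda-\rho+dp)\right)}{\Gamma_{p,d}\left(\frac12(\lambda+\rho)\right)}\, .
\end{equation}
\end{lemma}
\begin{proof}
The function $\CL1$ is $K$-invariant, hence constant. Let $X$ be an $(n+1)\times p$ Gaussian matrix with column span $c$. Then $|v_o^tX|=|\Cos(b_o,c)|\,|X|$. Replacing $X$ by $kX$, $k\in K$, changes neither its distribution nor $|X|$. Averaging over $K$, we get $\E\,|v_o^tX|^{\lambda-\rho}=\CL1\cdot\E\,|X|^{\lambda-\rho}$. As $v_o^tX$ is a $p\times p$ Gaussian matrix, Lemma \ref{le-moments} evaluates both expectations.
\end{proof}

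Let $\Delta_m(\partial)$ be the constant coefficient differential operator in $S\in\Herm_p$ defined by $\Delta_m(\partial)e^{\langle S,W\rangle}=\Delta_m(W)e^{\langle S,W\rangle}$. Powers of complex numbers close to $1$ are taken with the principal branch.

\begin{lemma}\label{le-binomial}
For every partition $m$, every $\nu\in\C$ and every $Z\in(\Herm_p)_\C$,
\[\Delta_m(\partial)\det(\rI-SZ)^{-\nu/d}\Big|_{S=0}=(\nu)_m\,\Delta_m(Z)\, .\]
\end{lemma}
\begin{proof}
Both sides are polynomials in $(\nu,Z)$. It is thus enough to consider $\nu=dr/2$ for integers $r\ge p$, and positive definite $Z\in\Herm_p$. Write $Z=\tau^t\tau$ with $\tau$ as in (\ref{eq-triangular}). Let $X$ be an $r\times p$ Gaussian matrix and $W=\tau^tX^tX\tau$. Each of the $r$ rows of $X$ contributes an ordinary Gaussian integral over $\R^{dp}$, so that for small $S$
\[\E\,e^{\langle S,W\rangle}=\det(\rI-\tau S\tau^t)^{-r/2}=\det(\rI-SZ)^{-\nu/d}\, .\]
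Apply $\Delta_m(\partial)$ at $S=0$. By (\ref{eq-triangular}) and Lemma \ref{le-moments}, the left hand side becomes $\E\,\Delta_m(W)=\Delta_m(Z)\,\E\,\Delta_m(X^tX)=(\nu)_m\Delta_m(Z)$.
\end{proof}

\section{The $K$-spectrum of the $\CosL$-Transform}\label{se-spectrum}
\noindent
Let $U\in\rM((n+1)\times p,\K)_\C$ have the columns $U_j=e_j-ie_{q+j}$. Then $U^tU=0$. For $c\in\cB$ and a partition $m$ define
\[Z(c)=U^tvv^tU\in(\Herm_p)_\C\, ,\qquad f_m(c)=\Delta_m(Z(c))\, .\]
Since $Z(b_o)=\rI$, we have $f_m(b_o)=1$.

\begin{lemma}\label{le-highest}
The function $f_m$ belongs to $L^2_{2m}(\cB)$.
\end{lemma}
\begin{proof}
For $k\in K$ we have $Z(k^{-1}c)=(kU)^tvv^t(kU)$. Therefore
\[\ell(E)Z=(EU)^tvv^tU+U^tvv^t(EU)\]
for $E\in\fk$, and by linearity for $E\in\fk_\C$. Suppose that $EU=UT$, where $T\in\rM(p\times p,\K)_\C$ is upper triangular with complex scalars on the diagonal. Then $\ell(E)Z=T^tZ+ZT$. The derivative of (\ref{eq-triangular}) at $\tau=\rI$, extended complex linearly, gives
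\[\ell(E)f_m=2(m_1T_{11}+\cdots+m_pT_{pp})\,f_m\, .\]

For $E=Q(y)$ we have $T=\diag(iy_1,\ldots,iy_p)$, so $f_m$ has weight $2m$. Now let $E$ be a positive root vector. The weights of $\fb$ on $(\K^{n+1})_\C$ are the $\pm\epsilon_j$ and possibly $0$, and the weight space of $\epsilon_j$ is $U_j\K_\C$. The only weights greater than $\epsilon_j$ are $\epsilon_1,\ldots,\epsilon_{j-1}$. Hence $EU=UT$ with $T$ strictly upper triangular, and $\ell(E)f_m=0$.
\end{proof}

\begin{theorem}\label{th-spectrum}
Let $\Re\lambda\ge\rho$ and $\mu=2m\in\LB$. Then $\CL$ acts on $L^2_\mu(\cB)$ by the scalar
\begin{equation}\label{eq-eta}
\eta_\mu(\lambda)=(-1)^{|m|}\,c_P(\lambda)\,\frac{\left(\frac12(\rho-\lambda)\right)_m}{\left(\frac12(\rho+\lambda)\right)_m}\, .
\end{equation}
Equivalently, by \eqref{eq-cP},
\[\eta_\mu(\lambda)=(-1)^{|\mu|/2}\,\frac{\Gamma_{p,d}(\rho)}{\Gamma_{p,d}(dp/2)}\,\frac{\Gamma_{p,d}\left(\frac12(\lambda-\rho+dp)\right)\Gamma_{p,d}\left(\frac12(-\lambda+\rho+\mu)\right)}{\Gamma_{p,d}\left(\frac12(-\lambda+\rho)\right)\Gamma_{p,d}\left(\frac12(\lambda+\rho+\mu)\right)}\, .\]
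\end{theorem}
\begin{proof}
Let $\fs=\{H\in\Herm_{n+1}\mid\Tr H=0\}$. For $H\in\fs$, apply (\ref{eq-intertwining}) with $g=e^{-H/2}$ to the constant function $1$:
\[\int_\cB|u^tv|^{\lambda-\rho}\det(v^te^Hv)^{-\frac{\rho+\lambda}{2d}}\,dc=c_P(\lambda)\det(u^te^{-H}u)^{-\frac{\rho-\lambda}{2d}}\, .\]
For $H$ in a small ball about $0$ in $\fs_\C$, the determinants are close to $1$, uniformly in the frames. Both sides are then holomorphic in $H$, and so the identity holds on that ball.

Take $H=-USU^t$ with $S\in\Herm_p$ small. Because $U^tU=0$, we have $H\in\fs_\C$, $H^2=0$ and $e^{\pm H}=\rI\mp USU^t$. Since $\det(\rI-v^tUSU^tv)=\det(\rI-SZ(c))$, the identity reads
\begin{equation}\label{eq-generating}
\CL\left[\det(\rI-SZ)^{-\frac{\rho+\lambda}{2d}}\right]=c_P(\lambda)\,\det(\rI+SZ)^{-\frac{\rho-\lambda}{2d}}\, .
\end{equation}
Let $m$ be a partition and apply $\Delta_m(\partial)$ at $S=0$. We may differentiate under the integral, as $\cB$ is compact and the kernel is bounded. Lemma \ref{le-binomial}, used for $Z$ on the left and for $-Z$ on the right, gives
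\[\left(\tfrac12(\rho+\lambda)\right)_m\,\CL f_m=(-1)^{|m|}\,c_P(\lambda)\left(\tfrac12(\rho-\lambda)\right)_m\,f_m\, .\]
The factor on the left is non-zero for $\Re\lambda\ge\rho$. By Schur's Lemma $\CL$ is a scalar on $L^2_\mu(\cB)$, and $0\neq f_m\in L^2_\mu(\cB)$. This proves (\ref{eq-eta}) for $m_p\ge0$.

It remains to consider $\K=\R$, $p=q$ and $m_p<0$. The reflection $\diag(1,\ldots,1,-1)$ commutes with $\CL$. It changes the sign of $\epsilon_p$ and permutes the positive roots $\epsilon_j\pm\epsilon_k$, $j<k$. So it interchanges the $K$-types with last entries $\pm\mu_p$, and these have the same eigenvalue. The right hand side of (\ref{eq-eta}) is also even in $m_p$. Indeed $\rho=p$, so the $p$-th factor of the quotient is $(z)_{m_p}/(1-z)_{m_p}$, with ordinary Pochhammer symbols and $z=(1-\lambda)/2$. This is even in $m_p$ because $(z)_{-k}=(-1)^k/(1-z)_k$.
\end{proof}

\begin{corollary}\label{co-mero}
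The following holds:
\begin{enumerate}
\item $\CL/\Gamma_{p,d}\left(\frac12(\lambda-\rho+dp)\right)$ extends to an entire family of continuous operators on $C^\infty(\cB)$. Thus $\CL=J(\lambda)$ extends meromorphically to $\C$, and \eqref{eq-intertwining} and \eqref{eq-eta} hold for the extension.
\item As meromorphic families,
\[\mathcal{C}^{-\lambda}\circ\CL=\CL\circ\mathcal{C}^{-\lambda}=c_P(\lambda)c_P(-\lambda)\,\id\, .\]
In particular, $\CL$ is invertible for $\lambda$ outside a discrete set.
\item For $\lambda\in i\R$ the normalized operator $c_P(\lambda)^{-1}\CL$ is unitary on $L^2(\cB)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the last step of the previous proof, we may replace $m_p$ by its absolute value in (\ref{eq-eta}). Then $\eta_\mu(\lambda)/\Gamma_{p,d}\left(\frac12(\lambda-\rho+dp)\right)$ is, up to sign and a fixed constant, a product of $p$ entire functions of the form $(z)_k/\Gamma(w+k)$. Here $k=m_j$, and $z,w$ are affine functions of $\lambda$ that do not depend on $m$. Passing from $k$ to $k+1$ multiplies such a function by $(z+k)/(w+k)=1+O(1/k)$, locally uniformly in $\lambda$. The normalized eigenvalues therefore grow at most polynomially in $\|\mu\|$, locally uniformly in $\lambda$.

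Write $f=\sum f^\mu$ according to (\ref{eq-Ktypes}). The eigenvalue of $1$ plus the positive Laplacian on $L^2_\mu(\cB)$ is comparable to $(1+\|\mu\|)^2$. By the Sobolev embedding theorem, $C^\infty(\cB)$ is thus the space defined by the norms $\big(\sum_\mu(1+\|\mu\|)^{2k}\|f^\mu\|_2^2\big)^{1/2}$, $k\ge0$. So the normalized eigenvalues define an entire family of continuous operators on $C^\infty(\cB)$. The relation (\ref{eq-intertwining}) persists by analytic continuation, and (1) follows.

The quotient in (\ref{eq-eta}) is inverted by $\lambda\mapsto-\lambda$, which gives (2). For $\lambda\in i\R$ its numerator and denominator are complex conjugates, and they are non-zero because $\rho>d(p-1)$. This gives (3).
\end{proof}

\section{The $\SinL$-Transform}\label{se-Sin}
\noindent
Assume now that $p=q$, so that $\rho=dp$. Let $Rf(b)=f(b^\perp)$. The $\SinL$-transform is $\SLa=R\circ\CL$. By Corollary \ref{co-mero} it is meromorphic in $\lambda$ and invertible outside a discrete set. Put $w=\left(\begin{smallmatrix}0&-\rI_p\\ \rI_p&0\end{smallmatrix}\right)\in K$.

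\begin{theorem}\label{th-Sin}
We have $\SLa f(kb_o)=J(\lambda)f(kwb_o)$ for $k\in K$, and $\SLa\circ\pi_\lambda(g)=\pi_{-\lambda}(g)\circ\SLa$ for $g\in G$. The eigenvalue of $\SLa$ on $L^2_\mu(\cB)$ is
\[\nu_\mu(\lambda)=\frac{\Gamma_{p,d}(\rho)}{\Gamma_{p,d}(\rho/2)}\,\frac{\Gamma_{p,d}(\lambda/2)\,\Gamma_{p,d}\left(\frac12(-\lambda+\rho+\mu)\right)}{\Gamma_{p,d}\left(\frac12(-\lambda+\rho)\right)\Gamma_{p,d}\left(\frac12(\lambda+\rho+\mu)\right)}\, .\]
\end{theorem}
\begin{proof}
The first claim follows from $(kb_o)^\perp=kwb_o$. Let $u'$ be a frame of $b^\perp$. We have $(gb)^\perp=\theta(g)b^\perp$. Jacobi's identity for complementary minors of $g^tg$ and its inverse gives $|gu|=|\theta(g)u'|$. Hence $R\circ\pi_{-\lambda}(\theta(g))=\pi_{-\lambda}(g)\circ R$, and the second claim follows from (\ref{eq-intertwining}).

Finally, $Z(b^\perp)=U^t(\rI-uu^t)U=-Z(b)$, so $Rf_m=(-1)^{|m|}f_m$. As $R$ commutes with $K$, and for $\K=\R$ with the reflection used above, it acts on every $L^2_\mu(\cB)$ by $(-1)^{|\mu|/2}$. This cancels the sign in Theorem \ref{th-spectrum}.
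\end{proof}

\end{document}
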